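\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\vf}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ball}{\operatorname{Ball}}

\title{When is the operator space $G$-ification unique?}
\author{Claude}
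\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a locally compact group, $H$ a closed central subgroup, and $X$ a real or complex central $H$-modular operator space. We give a necessary and sufficient condition for $X$ to have a unique reasonable operator space $G$-ification. For amenable $G$ it is a minimality condition on the fibre product of the unitary dual of $G$ with the noncommutative Shilov boundary of $X$, and in this case we also classify all the $G$-ifications. We show that admissibility and ergodicity, which suffice for finite groups, do not suffice for amenable discrete groups, and that for discrete $G$ uniqueness for a single three-dimensional space forces amenability.
\end{abstract}

\maketitle

\section{Introduction}

A real Banach space usually has many complexifications, even if conjugation is required to be an isometry. Operator spaces are better behaved: by a theorem of Ruan \cite{Ruan}, a real operator space has exactly one operator space complexification on which conjugation is a complete isometry.

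Blecher and Kalantar \cite{BK} recognized this as the case $(G,H)=(\bZ_4,\bZ_2)$ of a theorem on induced representations. Let $H\le Z(G)$ and let $X$ be a central $H$-modular operator space. A \emph{$G$-ification} of $X$ is an operator space structure on $\Ind_H^G(X)$ which extends that of $X$, and in which $G$ acts through unitaries commuting with $X$. Given a subgroup $\G$ of the group $\Aut_H(G)$ of automorphisms fixing $H$ pointwise, it is \emph{$\G$-reasonable} if $\G$ acts by complete isometries. The pair $(G,H)$ is \emph{$\G$-admissible} if the $\G$-orbit of each $g\notin H$ contains $gH$. The main theorem of \cite{BK} says that the $\G$-reasonable $G$-ification is unique if $G$ is finite, the pair is $\G$-admissible, and $X$ is faithful and $H$-ergodic (that is, without nonzero fixed vectors). Remark 3.4 there records a weaker substitute for admissibility, and leaves open how far it can be relaxed.

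The theory has recently been extended to discrete groups. Alam and Blecher \cite{AB} show that the canonical $G$-ification is the smallest \emph{standard} one, meaning one whose coefficient projection onto $X$ is completely contractive, and that it is the largest of all when $G$ is amenable. Blecher \cite[Theorem 3.3]{Ble} shows that every $\G$-reasonable $G$-ification is standard if $\G$ is amenable, the pair is $\G$-admissible, and $X$ can be represented on an $H$-ergodic Hilbert space. Uniqueness follows if $G$ is amenable too. He also gives instances of non-uniqueness, and of uniqueness without admissibility \cite[Examples 3.5 and 9.2]{Ble}.

Our aim is to find the exact condition for uniqueness, for every locally compact group. Let $\partial X$ be the noncommutative Shilov boundary of $X$, that is, the spectrum of its ternary envelope $T(X)$; for real $X$ we use the complexification. Points $P\in\partial X$ and $Q\in\wh G$ have central characters $\chi_P,\chi_Q\in\wh H$. Put
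\[
Y=\{(P,Q)\in\partial X\times\wh G:\chi_P=\chi_Q\},\qquad
Y_r=\{(P,Q)\in Y: Q\prec\Ind_H^G\chi_P\},
\]
where $\prec$ is weak containment. If $G$ is amenable then $Y_r=Y$. Call a subset of $Y$ \emph{invariant} if it is stable under the action of $\G$ on $\wh G$, and, when $X$ is real, also under complex conjugation. We say that $X$ is \emph{$\G$-rigid} if every closed invariant subset of $Y$ with dense image in $\partial X$ contains $Y_r$.

\begin{thmintro}\label{A}
Let $G$ be locally compact, $H$ a closed central subgroup, $\G\le\Aut_H(G)$, and $X$ a real or complex central $H$-modular operator space.
\begin{enumerate}
\item The canonical $G$-ification of $X$ is the smallest $\G$-reasonable one if and only if $X$ is $\G$-rigid.
\item The $\G$-reasonable $G$-ification is unique if and only if $X$ is $\G$-rigid and the canonical $G$-ification is the largest $G$-ification. Otherwise there are at least continuum many.
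\item If $G$ is amenable, the $\G$-reasonable $G$-ification is unique if and only if $X$ is $\G$-rigid.
\end{enumerate}
\end{thmintro}

In many cases the boundary can be removed from the statement. For $\chi\in\wh H$ let $X_\chi$ and $A_\chi$ be the largest quotients of $X$ and of $C^*(G)$ on which $H$ acts by $\chi$, and write $\|x\|_\chi$ for the quotient matrix norms of $X_\chi$. Thus $A_\chi$ is a full twisted group $C^*$-algebra of $G/H$. It is \emph{$\G$-simple} if it has no nontrivial $\G$-invariant ideal. For $g\in G$ put
\[
H_g=\{h\in H:\sigma(g)=gh\text{ for some }\sigma\in\G\Inn(G)\}.
\]

\begin{thmintro}\label{B}
A complex central $H$-modular operator space $X$ has a unique $\G$-reasonable $G$-ification
\begin{enumerate}
\item for $G$ countable, discrete and amenable: if and only if
\[
\|x\|=\sup\{\|x\|_\chi: A_\chi\text{ is $\G$-simple}\}\qquad(x\in M_n(X),\ n\ge1);
\]
\item for $G$ finite: if and only if $X$ is $H_g$-ergodic for every $g\in G\setminus H$.
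\end{enumerate}
\end{thmintro}

For real spaces there is one further source of uniqueness, described for finite groups in Theorem \ref{realfin}. With Theorem \ref{B}(2), this settles the point raised in \cite[Remark 3.4]{BK}.

For a fixed $X$ and a non-amenable $G$, the second condition in Theorem \ref{A}(2) is an equality of tensor norms, which we do not reduce further. For $X=\bC$ it says that the full and reduced twisted group $C^*$-algebras agree. When $X$ is allowed to vary, the answer is as follows.

\begin{thmintro}\label{C}
Let $\emptyset\ne S\subset\wh H$. Every complex $X$ with $X_\chi=0$ for $\chi\notin S$ has a unique $\G$-reasonable $G$-ification if and only if $A_\chi$ is nuclear and $\G$-simple for all $\chi\in S$. The same is true for real spaces if $S$ is closed under conjugation. If $G$ is discrete, nuclearity may be replaced by amenability of $G$, and it is enough to test the complex space $\ell^1_3$ with $H$ acting by each $\chi\in S$.
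\end{thmintro}

Section \ref{gif} sets up $G$-ifications for locally compact groups and collects what we need about $\partial X$. Theorem \ref{A} is proved in Section \ref{main}. In Section \ref{appl} we classify the $G$-ifications for amenable $G$ and deduce Theorems \ref{B} and \ref{C}. Section \ref{ex} contains examples. One is a countable locally finite group with an admissible subgroup $\bZ_2$ for which uniqueness always fails, so that amenability of $\G$ cannot be omitted from Blecher's theorem. Another is a non-amenable locally compact group for which uniqueness holds.

Our general references are \cite{BLM} for operator spaces, \cite{Dix,Tak,BO} for $C^*$-algebras, and \cite[Appendices E--G]{BHV} for induced representations.

\section{The $G$-ification and the Shilov boundary}\label{gif}

Throughout, $G$ is a locally compact group, $H\le Z(G)$ is closed, and $\G$ is any group of topological automorphisms of $G$ fixing $H$ pointwise. We write $A=C^*(G)$ for the complex full group $C^*$-algebra. Group representations are unitary and strongly continuous, ideals are closed and two-sided, compact spaces need not be Hausdorff, and $\sup\emptyset=0$. Undecorated tensor products of spaces are algebraic, and maps are applied to matrices entrywise.

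\subsection{Covariant pairs}

Let $X\neq0$ be a complete operator space with a linear action of $H$ such that each map $h\mapsto hx$ is continuous. A \emph{modular pair} $(\rho,\theta)$ consists of a complete contraction $\rho:X\to\cB(\cH)$ and a representation $\theta$ of $H$ on $\cH$ with
\[
\rho(hx)=\theta(h)\rho(x)=\rho(x)\theta(h).
\]
We always assume that $X$ is \emph{central $H$-modular}, that is, $\rho$ is completely isometric for some modular pair. Let $X_G^0$ be the space of continuous $\vf:G\to X$ with compact support modulo $H$ such that $\vf(gh)=h^{-1}\vf(g)$.

\begin{defn}
A \emph{covariant pair} $(\Pi,\pi)$ consists of a representation $\pi$ of $G$ and a complete contraction $\Pi:X\to\pi(G)'$ with $\Pi(hx)=\pi(h)\Pi(x)$. It induces matrix seminorms $\|\cdot\|_{\Pi,\pi}$ on $X_G^0$ through the map
\[
\tilde\Pi(\vf)=\int_{G/H}\Pi(\vf(g))\pi(g)\,d\dot g .
\]
The pair is a \emph{$G$-ification} if $\Pi$ is completely isometric and $\tilde\Pi$ is injective. One pair \emph{dominates} another if its seminorms are at least as large at every matrix level, and pairs with the same seminorms are identified. A pair is \emph{$\G$-reasonable} if it has the same seminorms as $(\Pi,\pi\circ\sigma)$ for every $\sigma\in\G$.
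\end{defn}

For discrete $G$ these are the concrete $G$-ifications of \cite{BK,AB}, which are interchangeable with the abstract ones by \cite[Theorem 3.2]{AB}. The seminorms of a direct sum of pairs are the suprema of those of the summands.

Normalize the Haar measures so that Weil's formula holds. For $F\in C_c(G,X)$, the function $F^\flat(g)=\int_H hF(gh)\,dh$ lies in $X_G^0$, and $\tilde\Pi(F^\flat)=\int_G\Pi(F(g))\pi(g)\,dg$. Every $\vf\in X_G^0$ equals $(b\vf)^\flat$, where $b\in C_c(G)$ satisfies $\int_Hb(gh)\,dh=1$ on the support of $\vf$. Also $X\otimes C_c(G)$ is dense in $L^1(G,X)$. So for complex $X$ we may equally well compare pairs by the seminorms which the map $x\otimes a\mapsto\Pi(x)\pi(a)$ induces on matrices over $X\otimes A$. We denote these by $\|\cdot\|_{\Pi,\pi}$ too.

\subsection{The real case}

Let $X$ be real. The conjugations of its complexification $X_c$ and of $C_c(G)$ give a conjugation $v\mapsto\bar v$ on $X_c\otimes A$. A covariant pair for $X_c$ has a conjugate pair, on the conjugate Hilbert space, whose seminorms are $v\mapsto\|\bar v\|_{\Pi,\pi}$. Call the pair \emph{symmetric} if it has the same seminorms as its conjugate.

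A real covariant pair for $X$ complexifies to a symmetric pair for $X_c$, and a pair for $X_c$ restricts to a real pair for $X$ on the underlying real Hilbert space. For a symmetric pair and matrices $v,w$ over $X^0_G$ we have
\[
\left\|\begin{bmatrix}v&-w\\w&v\end{bmatrix}\right\|=\max\{\|v+iw\|,\|v-iw\|\}=\|v+iw\|,
\]
by conjugating with a scalar unitary matrix. Hence the two operations are mutually inverse on seminorms. They identify the $G$-ifications of $X$ with the symmetric $G$-ifications of $X_c$, and they preserve domination and $\G$-reasonableness.

From now on, \emph{in the real case all constructions are applied to $X_c$, which we again write as $X$, and $G$-ifications are required to be symmetric}. A bar always denotes conjugation.

\subsection{The boundary}

We use the following facts about the spectrum $\wh C$ of a $C^*$-algebra $C$ \cite[Sections 3.2--3.4]{Dix}. Its open sets are the sets $\wh J=\{P:P(J)\ne0\}$ for ideals $J$. It is a Baire space, and the map from the pure states onto $\wh C$ is open. For a matrix $c$ over $C$ the function $P\mapsto\|P(c)\|$ is lower semicontinuous, and $\{P:\|P(c)\|\ge\epsilon\}$ is compact for $\epsilon>0$. For a representation $\beta$ we write $\supp\beta$ for the set of $P$ vanishing on $\ker\beta$; then $\|\beta(c)\|=\sup_{P\in\supp\beta}\|P(c)\|$.

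Let $B$ be the universal $C^*$-algebra generated by $X$ with respect to the modular pairs satisfying $\rho(X)\rho(X)=0$. Any modular pair yields such a pair, namely $(\rho\otimes e_{12},\theta\otimes I_2)$, so $X\subset B$ completely isometrically. The action of $H$ is implemented by a strictly continuous group of central unitary multipliers $u_h$ of $B$. Each $P\in\wh B$ therefore has a character $\chi_P\in\wh H$ with $P(u_h)=\chi_P(h)I$. By integration, $C^*(H)=C_0(\wh H)$ acts on $B$ by central multipliers, with
\[
P(fb)=f(\chi_P)P(b),\qquad fX\subset X .
\]
In particular $P\mapsto\chi_P$ is continuous. In the same way the central character $\chi_Q$ of $Q\in\wh G$ depends continuously on $Q$.

Call $K\subset\wh B$ \emph{norming} if $\|x\|=\sup_{P\in K}\|P(x)\|$ for all matrices $x$ over $X$. Since $XX=0$ in $B$, each quotient of $B$ is the linking algebra of the ternary ring of operators (TRO) generated by the image of $X$. By Hamana's theorem, there is a TRO $T(X)$ generated by a completely isometric copy of $X$ which is a quotient, compatibly with $X$, of every other such TRO. Moreover ternary morphisms extend to $*$-homomorphisms of linking algebras (see \cite{Ham} and \cite[Section 8.3]{BLM}). Let $\partial X$ be the spectrum of the linking algebra of $T(X)$, a closed subset of $\wh B$. Hamana's theorem then reads:
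\begin{equation}\label{ham}
K\subset\wh B\text{ is norming}\iff\text{the closure of $K$ contains }\partial X .
\end{equation}
In the real case the conjugation of $X$ extends to a conjugate linear $*$-automorphism of $B$, by universality. The resulting homeomorphism $P\mapsto\bar P$ preserves norming sets, hence preserves $\partial X$, and $\chi_{\bar P}=\bar\chi_P$.

Let $X_\chi$ be the operator space quotient of $X$ by the closed span of the elements $hx-\chi(h)x$, and let $\|x\|_\chi$ be the norm of the image of $x$.

\begin{lem}\label{fibre}
For every $\chi\in\wh H$ and every matrix $x$ over $X$,
\[
\|x\|_\chi=\sup\{\|P(x)\|:P\in\wh B,\ \chi_P=\chi\}=\sup\{\|P(x)\|:P\in\partial X,\ \chi_P=\chi\}.
\]
\end{lem}

\begin{proof}
If $\chi_P=\chi$ then $P|_X$ factors through $X_\chi$, so $\|P(x)\|\le\|x\|_\chi$. Conversely, a complete isometry of $X_\chi$ into an off-diagonal corner gives a representation $\beta$ of $B$ with $\|\beta(x)\|=\|x\|_\chi$ and $\beta(u_hb)=\chi(h)\beta(b)$. Every $P\in\supp\beta$ has $\chi_P=\chi$. This proves the first equality.

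Let $c$ exceed the last supremum. The set $\{P\in\partial X:\|P(x)\|\ge c\}$ is compact, so its image in $\wh H$ is a closed set not containing $\chi$. Choose $f\in C_0(\wh H)$ vanishing on this image, with $0\le f\le1$ and $f(\chi)=1$. Since $fx$ is a matrix over $X$ and $\partial X$ is norming, $\|fx\|\le c$. So $\|P(x)\|=\|P(fx)\|\le c$ for every $P\in\wh B$ with $\chi_P=\chi$.
\end{proof}

A norming set need not meet $\partial X$. The next lemma is a substitute.

\begin{lem}\label{transfer}
Let $K\subset\wh B$ be norming, and let $U\subset\wh B$ be an open set meeting $\partial X$. Then there are $P\in K\cap U$ and $P'\in\partial X\cap U$ with $\chi_P=\chi_{P'}$.
\end{lem}

\begin{proof}
Let $K'$ consist of the $P'\in\partial X$ such that $\chi_{P'}=\chi_P$ for some $P\in K\cap U$. By Lemma \ref{fibre} the set $(K\setminus U)\cup K'$ is norming. By \eqref{ham} it meets $U$, so $K'$ meets $U$.
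\end{proof}

\subsection{The canonical $G$-ification}

Put $\wh G_\chi=\{Q\in\wh G:\chi_Q=\chi\}$; this is the spectrum of $A_\chi$. Let $\lambda_\chi=\Ind_H^G\chi$ and $\wh G^r_\chi=\supp\lambda_\chi$, a nonempty closed subset of $\wh G_\chi$. Thus $Y$ and $Y_r$ consist of the $(P,Q)$ with $P\in\partial X$ and with $Q$ in $\wh G_{\chi_P}$ and $\wh G_{\chi_P}^r$ respectively. Note that $Y$ is closed in $\partial X\times\wh G$. We write $\pr$ for the first coordinate projection.

A subset of $\wh B\times\wh G$ is \emph{invariant} if it is stable under $(P,Q)\mapsto(P,Q\circ\sigma)$ for $\sigma\in\G$, and in the real case also under $(P,Q)\mapsto(\bar P,\bar Q)$. Both $Y$ and $Y_r$ are invariant, since $\lambda_\chi\circ\sigma\cong\lambda_\chi$ and the conjugate of $\lambda_\chi$ is $\lambda_{\bar\chi}$.

\begin{lem}\label{fell}
The map $\pr:Y_r\to\partial X$ is open and onto. If $G$ is amenable then $Y_r=Y$.
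\end{lem}

\begin{proof}
Surjectivity is clear. The image of $Y_r\cap(U\times\wh J)$ is $\{P\in U:\lambda_{\chi_P}(J)\ne0\}$, which is open for open $U\subset\partial X$ by Fell's theorem on the continuity of induction. If $G$ is amenable then $1_G\prec\lambda_{G/H}$. Hence $Q\prec Q\otimes\lambda_{G/H}\cong\Ind_H^G(Q|_H)$, and the latter is a multiple of $\lambda_{\chi_Q}$.
\end{proof}

If $P\in\wh B$, $Q\in\wh G$ and $\chi_P=\chi_Q$, then $(P|_X\otimes I,I\otimes Q)$ is a covariant pair. The direct sum over a set $F$ of such $(P,Q)$ has seminorms
\[
\|v\|_F=\sup_{(P,Q)\in F}\|(P\otimes Q)(v)\| .
\]
If $F$ is invariant, this pair is $\G$-reasonable, and symmetric in the real case.

Take the modular pair $\rho=\bigoplus_{P\in\partial X}P|_X$, $\theta=\bigoplus_{P\in\partial X}\chi_PI$, on a Hilbert space $\cH$. Let $\pi_r=\Ind_H^G\theta$, acting by left translation on functions $\xi:G\to\cH$ with $\xi(gh)=\theta(h)^{-1}\xi(g)$, and let $(\Pi_r(x)\xi)(g)=\rho(x)\xi(g)$. This pair is the direct sum of the pairs $(P|_X\otimes I,I\otimes\lambda_{\chi_P})$, so its seminorms are $\|v\|_r:=\|v\|_{Y_r}$.

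\begin{prop}
The pair $(\Pi_r,\pi_r)$ is an $\Aut_H(G)$-reasonable $G$-ification of $X$.
\end{prop}

\begin{proof}
Only injectivity remains to be checked. For $\vf\in X_G^0$ and $\eta\in\cH$, the function $\xi(g)=\rho(\vf(g^{-1}))^*\eta$ lies in the induced space. The function $\tilde\Pi_r(\vf)\xi$ is continuous, with value $\int_{G/H}\rho(\vf(g))\rho(\vf(g))^*\eta\,d\dot g$ at the identity. If this vanishes for all $\eta$ then $\vf=0$.
\end{proof}

We call this the \emph{canonical} $G$-ification. For discrete $G$ it is the one constructed in \cite{BK,AB}, whose norms do not depend on the completely isometric modular pair used.

\section{Characterization of uniqueness}\label{main}

The \emph{support} of a covariant pair $(\Pi,\pi)$ is the set $\Sigma$ of all $(P,Q)\in\wh B\times\wh G$ such that $\chi_P=\chi_Q$ and $\|(P\otimes Q)(v)\|\le\|v\|_{\Pi,\pi}$ for all matrices $v$ over $X\otimes A$. Studying a tensor norm through the product representations that it dominates goes back to Takesaki's proof that the spatial $C^*$-norm is minimal \cite[Section IV.4]{Tak}. For $C^*$-norms balanced over a central subalgebra see Blanchard \cite{Bla}.

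\begin{lem}\label{supp}
Let $(\Pi,\pi)$ be a covariant pair with support $\Sigma$.
\begin{enumerate}
\item $\Sigma$ is closed in $\wh B\times\wh G$. It is invariant if the pair is a $\G$-reasonable $G$-ification.
\item $\|\Pi(x)\|=\sup_{P\in\pr\Sigma}\|P(x)\|$ for all matrices $x$ over $X$.
\item If $A_\chi$ is nuclear whenever $X_\chi\ne0$, then $\|v\|_{\Pi,\pi}=\|v\|_\Sigma\le\|v\|_Y$ for all $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\phi,\psi$ be pure states with GNS representations $P,Q$, and let $c\ge0$. Then $\|(P\otimes Q)(v)\|>c$ if and only if
\[
(\phi\otimes\psi)(w^*v^*vw)>c^2(\phi\otimes\psi)(w^*w)
\]
for some column $w$ over $B\otimes A$. This is an open condition on $(\phi,\psi)$, and $(\phi,\psi)\mapsto(P,Q)$ is open. So $(P,Q)\mapsto\|(P\otimes Q)(v)\|$ is lower semicontinuous. Since $\chi_P=\chi_Q$ is a closed condition, $\Sigma$ is closed. Invariance is immediate from the definitions.

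(2) Passing to $(\Pi\otimes e_{12},\pi\otimes I_2)$, we may assume that $\Pi$ extends to a representation $\beta$ of $B$ commuting with $\pi(A)$. Let $C$ be the $C^*$-algebra spanned by $\beta(B)\pi(A)$, and let $\omega$ be an irreducible representation of $C$. Extending $\omega$ to multipliers, we obtain commuting nondegenerate representations $\omega_1$ of $B$ and $\omega_2$ of $A$ with
\[
\omega(\beta(b)\pi(a))=\omega_1(b)\omega_2(a).
\]
Both are factor representations, since $\omega$ is irreducible. Thus $H$ acts by a character in each. The two characters are equal, say to $\chi$, because $\omega_1(hx)\omega_2(a)=\omega_1(x)\omega_2(ha)$ and $\omega_1(X)\neq0$. Note that $X_\chi\ne0$.

By the Murray--von Neumann lemma, multiplication is injective on the algebraic tensor product of a factor with its commutant. It therefore induces a $C^*$-norm on $\omega_1(B)\otimes\omega_2(A)$, which by Takesaki's theorem dominates the spatial norm (see \cite[Section IV.4]{Tak} for both results). Writing $\tilde v$ for the image of $v$ over $C$, we get
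\begin{equation}\label{spatial}
\|v\|_{\Pi,\pi}\ \ge\ \|\omega(\tilde v)\|\ \ge\ \sup\{\|(P\otimes Q)(v)\|:P\in\supp\omega_1,\ Q\in\supp\omega_2\}.
\end{equation}
Hence $\supp\omega_1\times\supp\omega_2\subset\Sigma$.

If $\omega_1(b)=0$ for all $\omega$ then $\beta(b)\pi(A)=0$, and so $\beta(b)=0$. It follows that $\|\Pi(x)\|\le\sup_\omega\|\omega_1(x)\|\le\sup_{P\in\pr\Sigma}\|P(x)\|$. For the reverse inequality, given $(P,Q)\in\Sigma$, take $v=x\otimes a$ with $\|a\|=\|Q(a)\|=1$ in the definition of $\Sigma$.

(3) Now $\omega_2(A)$ is a quotient of the nuclear algebra $A_\chi$, hence nuclear. So the second inequality in \eqref{spatial} is an equality. Taking the supremum over $\omega$ gives $\|v\|_{\Pi,\pi}=\|v\|_\Sigma$. Finally let $(P,Q)\in\Sigma$ and $\chi=\chi_P$. Then $P|_X$ factors completely contractively through $X_\chi$. By Lemma \ref{fibre}, the direct sum of the $P'\in\partial X$ with $\chi_{P'}=\chi$ represents $X_\chi$ completely isometrically. Functoriality of the minimal tensor product gives $\|(P\otimes Q)(v)\|\le\|v\|_Y$.
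\end{proof}

\begin{theorem}\label{smallest}
If $X$ is $\G$-rigid, then every $\G$-reasonable $G$-ification of $X$ dominates the canonical one. If $X$ is not $\G$-rigid, then at least continuum many of them do not.
\end{theorem}

\begin{proof}
Let $X$ be $\G$-rigid, and let $\Sigma$ be the support of a $\G$-reasonable $G$-ification. We must show that $Y_r\subset\Sigma$. Suppose that $(P_0,Q_0)\in Y_r\setminus\Sigma$. By Lemma \ref{supp}(1), this point lies in an open rectangle $U_1\times W_1\subset\wh B\times\wh G$ disjoint from $\Sigma$, and we may take $W_1$ to be $\G$-invariant. Let $U_2\times W_2$ be the conjugate rectangle in the real case, and the same rectangle in the complex case. It too is disjoint from $\Sigma$. The set
\[
F=Y\setminus\big((U_1\times W_1)\cup(U_2\times W_2)\big)
\]
is closed and invariant, and omits $(P_0,Q_0)$. We reach a contradiction by showing that $\pr F$ is dense in $\partial X$.

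Let $O\subset\wh B$ be an open set meeting $\partial X$. Choose a maximal, possibly empty, subset $L\subset\{1,2\}$ such that $U=O\cap\bigcap_{i\in L}U_i$ meets $\partial X$. By Lemma \ref{supp}(2), $\pr\Sigma$ is norming. So Lemma \ref{transfer} gives $(P,Q)\in\Sigma$ with $P\in U$, and $P'\in\partial X\cap U$ with $\chi_{P'}=\chi_P=\chi_Q$. If $i\in L$ then $P\in U_i$, so $Q\notin W_i$. If $i\notin L$ then $P'\notin U_i$, by maximality. Thus $(P',Q)\in F$ and $P'\in O$, as required.

Now suppose that $X$ is not $\G$-rigid. Choose a closed invariant $F\subset Y$ with $\pr F$ dense, and an open rectangle $U\times\wh J\subset\partial X\times\wh G$ which meets $Y_r$ but not $F$. By Lemma \ref{fell} we may shrink $U$ so that $\lambda_{\chi_P}(J)\ne0$ for all $P\in U$. By \eqref{ham}, $\partial X\setminus U$ is not norming. So there is a matrix $x$ over $X$ with
\[
\|x\|=1,\qquad s:=\sup_{P\in\partial X\setminus U}\|P(x)\|<1 .
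\]
For $s<t<1$, take the direct sum of the pair defined by $F$ and the pair $(t\Pi_r,\pi_r)$. Its seminorms are
\[
\|v\|_t=\max\{\|v\|_F,\ t\|v\|_r\}.
\]
The first summand is completely isometric on $X$, since $\pr F$ is dense, and the second is injective on $X_G^0$. As $F$ and $Y_r$ are invariant, we have a $\G$-reasonable $G$-ification.

Let $a\in\Ball(J)$. If $(P,Q)\in F$ then $P\notin U$ or $Q(a)=0$, so $\|x\otimes a\|_F\le s$. On the other hand $\sup_{P\in U}\|P(x)\|=1$, so by the choice of $U$ we have $\sup_{a\in\Ball(J)}\|x\otimes a\|_r=1$. Therefore
\[
\sup_{a\in\Ball(J)}\|x\otimes a\|_t=t .
\]
These $G$-ifications are thus distinct, and none dominates the canonical one.
\end{proof}

The device of rescaling one summand by $t$ appears, for $(\bZ_6,\bZ_2)$ and $X=\bC$, in \cite[Example 3.5]{Ble}.

\begin{proof}[Proof of Theorem \ref{A}]
Part (1) is contained in Theorem \ref{smallest}, and it shows that the two conditions in (2) imply uniqueness. If the first condition fails, the same theorem gives continuum many $\G$-reasonable $G$-ifications.

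The second condition is equivalent to the canonical pair dominating every covariant pair. Indeed any pair is a summand of a $G$-ification: add the canonical pair and, in the real case, the conjugate pair. Suppose then that $\|v\|_{\Pi,\pi}>\|v\|_r$ for some covariant pair and some $v$. Let $\|\cdot\|'$ be the seminorms of the direct sum of all $(\Pi,\pi\circ\sigma)$ with $\sigma\in\G$, together with their conjugates in the real case. For $0<t<1$, the seminorms $\max\{\|\cdot\|_r,t\|\cdot\|'\}$ are those of a $\G$-reasonable $G$-ification. For $t$ near $1$ they take distinct values at $v$. This proves (2).

If $G$ is amenable then $A$ and its quotients are nuclear, and $Y=Y_r$. By Lemma \ref{supp}(3) the canonical pair dominates every covariant pair. Hence (3) follows from (2).
\end{proof}

\begin{remark}
For discrete $G$, a $G$-ification is standard exactly when it dominates the canonical one. One direction is in \cite[Theorem 1]{AB}, and the other holds because the canonical one is standard. So, with no amenability assumption, $\G$-rigidity is necessary and sufficient for every $\G$-reasonable $G$-ification to be standard.
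\end{remark}

\section{Applications and equivalent descriptions}\label{appl}

\subsection{Classification of the $G$-ifications}

By a \emph{field} we mean a family $N=(N_Q)_{Q\in\wh G}$ of matrix seminorms on $X$ with two properties. First, $N_Q(x)=\|\rho_Q(x)\|$ for some complete contraction $\rho_Q:X\to\cB(\cH_Q)$ factoring through $X_{\chi_Q}$. Second, each function $Q\mapsto N_Q(x)$ is upper semicontinuous. The covariant pair $\bigoplus_Q(\rho_Q\otimes I,I\otimes Q)$ has seminorms
\[
\|v\|_N=\sup_{Q\in\wh G}\|(\rho_Q\otimes Q)(v)\|,
\]
and these depend only on $N$, by the injectivity of the minimal tensor product.

\begin{theorem}\label{class}
Suppose that $C^*(G)$ is nuclear, for example that $G$ is amenable. Then $N\mapsto\|\cdot\|_N$ is an order isomorphism from the fields onto the seminorms of covariant pairs. The corresponding pair is completely isometric on $X$ if and only if $\sup_QN_Q(x)=\|x\|$ for all $x$. It is $\G$-reasonable if and only if $N$ is constant on $\G$-orbits. In the real case it is symmetric if and only if $N_{\bar Q}(\bar x)=N_Q(x)$ for all $Q$ and $x$.
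\end{theorem}

\begin{proof}
For a field $N$ and an ideal $J$ of $A$ we have $\sup_{a\in\Ball(J)}\|x\otimes a\|_N=\sup_{Q\in\wh J}N_Q(x)$. By upper semicontinuity,
\[
N_Q(x)=\inf_{J:\,Q(J)\ne0}\ \sup_{a\in\Ball(J)}\|x\otimes a\|_N .
\]
So the map is injective, and it preserves order in both directions. The last three assertions follow from injectivity and the form of the pair.

Given a covariant pair with support $\Sigma$, put $N_Q(x)=\sup\{\|P(x)\|:(P,Q)\in\Sigma\}$. Suppose that $N_{Q_0}(x)<c$. The set $K=\{P\in\wh B:\|P(x)\|\ge c\}$ is compact, and $K\times\{Q_0\}$ misses the closed set $\Sigma$. By the tube lemma, $K\times W$ misses $\Sigma$ for some neighbourhood $W$ of $Q_0$. Then $N_Q(x)\le c$ on $W$. Thus $N$ is a field, and $\|\cdot\|_N=\|\cdot\|_\Sigma=\|\cdot\|_{\Pi,\pi}$ by Lemma \ref{supp}(3).
\end{proof}

The $G$-ifications of a complex $X$ therefore correspond to the fields with $\sup_QN_Q=\|\cdot\|$ whose seminorm on $X_G^0$ is a norm. In particular a $G$-ification is determined by the norms of the tensors $x\otimes a$ with $x\in M_n(X)$ and $a\in A$.

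\subsection{Rigid characters}

Let $R$ be the set of $\chi\in\wh H$ such that every nonempty closed $\G$-invariant subset of $\wh G_\chi$ contains $\wh G_\chi^r$. Then $A_\chi$ is $\G$-simple if and only if $\chi\in R$ and $\wh G^r_\chi=\wh G_\chi$, and the last equality is automatic for amenable $G$. Put $\partial_RX=\{P\in\partial X:\chi_P\in R\}$.

\begin{lem}\label{sections}
If $F\subset Y$ is closed and invariant and $\partial_RX\cap\pr F$ is dense in $\partial X$, then $Y_r\subset F$.
\end{lem}

\begin{proof}
For $P$ in this dense set, $\{Q:(P,Q)\in F\}$ is nonempty, closed and $\G$-invariant, so it contains $\wh G^r_{\chi_P}$. The part of $Y_r$ lying over a dense set is dense in $Y_r$, by Lemma \ref{fell}.
\end{proof}

If $H$ is open then $C^*(H)$ maps into $A$. Each $A_\chi$ is then unital, and is the closed span of the images $w_g$ of the elements $g\in G$, where $w_{gh}=\chi(h)w_g$.

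\begin{theorem}\label{norming}
Let $H$ be open. If $\|x\|=\sup_{\chi\in R}\|x\|_\chi$ for all matrices $x$ over $X$, then $X$ is $\G$-rigid. The converse holds if $X$ is complex and $G/H$ is countable.
\end{theorem}

\begin{proof}
By Lemma \ref{fibre} and \eqref{ham}, the norm condition says that $\partial_RX$ is dense in $\partial X$.

Assume this, and let $F\subset Y$ be closed and invariant with $\pr F$ dense. By Lemma \ref{sections} it suffices to show that $\pr F=\partial X$. Suppose that $P_0\in\partial X\setminus\pr F$, and choose $f\in C_0(\wh H)$ equal to $1$ near $\chi_{P_0}$. Since $f$ defines an element of $A$, the set $K=\{Q:|f(\chi_Q)|\ge1\}$ is compact. By the tube lemma $U\times K$ misses $F$ for some neighbourhood $U$ of $P_0$, and we may assume that $f(\chi_P)=1$ on $U$. Then $U$ misses $\pr F$, a contradiction.

Conversely, let $X$ be complex and $\G$-rigid, with $G/H$ countable. Let $\mathcal S$ be the countable set of $\mathbb Q(i)$-linear combinations of a fixed set of coset representatives. For $a\in\mathcal S$ put
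\begin{align*}
W_a&=\{Q\in\wh G:\|Q(\sigma(a))\|>1\text{ for some }\sigma\in\G\},\\
E_a&=\{P\in\partial X: W_a\text{ meets }\wh G^r_{\chi_P}\text{ and does not contain }\wh G_{\chi_P}\}.
\end{align*}
The set $W_a$ is open and $\G$-invariant. If $E_a\cap U$ were dense in a nonempty open $U\subset\partial X$, then $Y\setminus(U\times W_a)$ would be a closed invariant set with dense projection which omits a point of $Y_r$. So each $E_a$ is nowhere dense.

Let $P\in\partial X$ with $\chi=\chi_P\notin R$. There are a nonempty closed $\G$-invariant $Z\subset\wh G_\chi$ and a point $Q_0\in\wh G_\chi^r\setminus Z$. Some element of $A_\chi$ vanishes on $Z$ and has norm $2$ at $Q_0$. Approximate it within $1/2$ by the image of some $a\in\mathcal S$. Then $Q_0\in W_a$ and $Z\cap W_a=\emptyset$, so $P\in E_a$. Thus the complement of $\partial_RX$ is meagre, and $\partial_RX$ is dense since $\partial X$ is a Baire space.
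\end{proof}

Together with Theorem \ref{A}(3), this proves Theorem \ref{B}(1).

\begin{remark}
The earlier uniqueness theorems are recovered as follows. Let $G$ be discrete, $\G$ amenable, $(G,H)$ $\G$-admissible, and $\chi\ne1$. The quotient of $A_\chi$ by a proper $\G$-invariant ideal has a $\G$-invariant state. By admissibility this state vanishes at $w_g$ for $g\notin H$, so its GNS representation is $\lambda_\chi$. Hence $\chi\in R$. Suppose also that $X$ has a completely isometric modular pair in which $\theta$ has no nonzero fixed vector. As in the proof of \cite[Theorem 3.3]{Ble}, $\|x\|$ is then the supremum of $\|fx\|$ over the positive contractions $f\in C(\wh H)$ with $f(1)=0$. So $\|x\|=\sup_{\chi\ne1}\|x\|_\chi$, and Theorem \ref{norming} applies.
\end{remark}

\subsection{Nuclearity and amenability}

The following contains Theorem \ref{C}. We give the complex space $\ell^1_3$ its maximal operator space structure, so that it is the span of $1$ and the two free generators in $C^*(\mathbb F_2)$.

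\begin{theorem}\label{all}
For $\emptyset\ne S\subset\wh H$ the following are equivalent.
\begin{itemize}
\item[(i)] Every complex $X$ with $X_\chi=0$ for $\chi\notin S$ has a unique $\G$-reasonable $G$-ification.
\item[(ii)] $A_\chi$ is nuclear and $\G$-simple for every $\chi\in S$.
\end{itemize}
If $S$ is closed under conjugation, `complex' may be replaced by `real' in {\rm(i)}. If $H$ is open, these conditions are also equivalent to each of the following.
\begin{itemize}
\item[(iii)] $G$ is amenable, and $A_\chi$ is $\G$-simple for every $\chi\in S$.
\item[(iv)] For every $\chi\in S$, the space $\ell^1_3$ with $H$ acting by $\chi$ has a unique $\G$-reasonable $G$-ification.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (ii), and let $X$ be real or complex with $X_\chi=0$ off $S$. Then $\chi_P\in S$ for all $P\in\partial X$, so $Y=Y_r$ and $\partial_RX=\partial X$. By Lemma \ref{sections} the space $X$ is $\G$-rigid, and by Lemma \ref{supp}(3) the canonical $G$-ification is the largest. So uniqueness holds.

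Next suppose that uniqueness holds for a complex $X$ on which $H$ acts by $\chi$. Here $Y=\partial X\times\wh G_\chi$, and the canonical pair dominates every covariant pair. The inequality $\|x\otimes a\|_Y\le\|x\otimes a\|_r$ shows that $\lambda_\chi$ is faithful on $A_\chi$. Rigidity, applied to the sets $\partial X\times Z$, then shows that $A_\chi$ is $\G$-simple. The canonical norms are those of $X\otimes_{\min}A_\chi$. If $X$ is a subspace of a unital $C^*$-algebra $C$, then a faithful nondegenerate representation of $C\otimes_{\max}A_\chi$ gives a covariant pair. Consequently
\begin{equation}\label{minmax}
\text{the inclusion }X\otimes_{\min}A_\chi\to C\otimes_{\max}A_\chi\text{ is completely isometric.}
\end{equation}
Taking $X=C$ arbitrary, we see that (i) implies (ii).

Only complex spaces with $H$ acting by a character $\chi\in S$ were used in this implication. If such a space is regarded as real, its complexification has nonzero fibres only at $\chi$ and $\bar\chi$. Each of its complex $G$-ifications is also a real one, with the same norms. So the real version of (i) also implies (ii).

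Clearly (iii) implies (ii), and (i) implies (iv). Let $H$ be open, assume (iv), and fix $\chi\in S$. We have seen that $A_\chi$ is $\G$-simple, that $\lambda_\chi$ is faithful on it, and that \eqref{minmax} holds for $X=\ell_3^1\subset C=C^*(\mathbb F_2)$. Pisier \cite[Theorem 1]{Pis} showed that if subspaces $E_i$ of unital $C^*$-algebras $C_i$ contain $1$ and are spanned by generating unitaries, and $E_1\otimes_{\min}E_2\to C_1\otimes_{\max}C_2$ is completely isometric, then $C_1\otimes_{\min}C_2=C_1\otimes_{\max}C_2$. Thus $C^*(\mathbb F_2)\otimes A_\chi$ has a unique $C^*$-norm. By Kirchberg's theorem \cite{Kir}, this means that $A_\chi$ has the weak expectation property.

Hence there is a unital completely positive map $\Phi:\cB(\ell^2(G/H))\to\lambda_\chi(G)''$ fixing each $\lambda_\chi(g)$. These unitaries lie in its multiplicative domain. The vector state $\tau$ at the identity coset is a trace on $\lambda_\chi(G)''$. So $\tau\circ\Phi$ restricts to an invariant mean on $\ell^\infty(G/H)$. Thus $G/H$ is amenable, and so is $G$ since $H$ is abelian.
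\end{proof}

\subsection{Ergodicity and finite groups}

The group $H$ acts on $T(X)$ through the multipliers $u_h$. An element $z\in T(X)$ is fixed by a subgroup $L\le H$ if and only if $\chi_P|_L=1$ for every $P$ with $P(z)\ne0$. Every nonzero ideal of the linking algebra contains a nonzero element of $T(X)$. Hence
\begin{equation}\label{erg}
T(X)\text{ is $L$-ergodic}\iff\text{the closed set }\{P\in\partial X:\chi_P|_L=1\}\text{ has empty interior.}
\end{equation}
For finite $L$ this is the same as $L$-ergodicity of $X$, since the central projection $|L|^{-1}\sum_{h\in L}u_h$ annihilates $T(X)$ exactly when it annihilates $X$.

The ergodicity hypothesis of \cite[Theorem 3.3]{Ble} is always necessary.

\begin{prop}\label{ergnec}
If $G\ne H$ and $X$ is $\G$-rigid, then $T(X)$ is $H$-ergodic, and $X$ has a completely isometric modular pair on an $H$-ergodic Hilbert space.
\end{prop}

\begin{proof}
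Let $U$ be the interior of $\{P\in\partial X:\chi_P=1\}$. The set $Y\setminus(U\times(\wh G\setminus\{1_G\}))$ is closed and invariant and projects onto $\partial X$, so it contains $Y_r$. Since $\lambda_{G/H}$ is not a multiple of $1_G$, this forces $U=\emptyset$. Now apply \eqref{erg}, and take the direct sum of the $P\in\partial X$ with $\chi_P\ne1$.
\end{proof}

Put $\G'=\G\Inn(G)$. The set $H_g$ is a subgroup of $H$ depending only on $gH$: it is the image of the stabilizer of $gH$ in $\G'$ under the homomorphism $\sigma\mapsto g^{-1}\sigma(g)$. The next result contains Theorem \ref{B}(2). Its proof is an equivariant form of Schur's count of projective representations.

\begin{theorem}\label{finite}
Let $[G:H]<\infty$. A complex $X$ has a unique $\G$-reasonable $G$-ification if and only if $T(X)$ is $H_g$-ergodic for every $g\in G\setminus H$.
\end{theorem}

\begin{proof}
The algebra $A_\chi$ is the direct sum of the lines $\bC w_g$, one for each coset, and $\G'$ permutes these lines. Being finite dimensional, it is $\G$-simple if and only if its $\G$-fixed central elements, that is its $\G'$-fixed elements, are scalar. Let $g\notin H$. If $\chi|_{H_g}\ne1$, then some $\sigma\in\G'$ multiplies $w_g$ by a scalar other than $1$, so every fixed element has coefficient $0$ at $w_g$. If $\chi|_{H_g}=1$, then the orbit of $w_g$ meets each line at most once, and its sum is a non-scalar fixed element.

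Since $G$ is amenable, it follows that $\partial X\setminus\partial_RX$ is the union of the finitely many closed sets $\{P:\chi_P|_{H_g}=1\}$ with $g\notin H$. So $\partial_RX$ is dense exactly when each of these has empty interior. Apply \eqref{erg} and Theorems \ref{norming} and \ref{A}(3).
\end{proof}

For finite $G$, grouping the terms by cosets shows that $X$ is $H_g$-ergodic if and only if $\sum_{\sigma\in\G'}\sigma(g)$ acts as zero on $\Ind_H^G(X)$. So for complex spaces, the sufficient condition of \cite[Remark 3.4]{BK} becomes necessary once the inner automorphisms are adjoined to $\G$. For real spaces it does not.

\begin{theorem}\label{realfin}
Let $G$ be finite. A real $X$ has a unique $\G$-reasonable $G$-ification if and only if, for each $\chi$ such that $\partial_\chi=\{P\in\partial X:\chi_P=\chi\}$ is nonempty, one of the following holds.
\begin{itemize}
\item[(a)] $\wh G_\chi$ is a single $\G$-orbit; equivalently, $\chi|_{H_g}\ne1$ for all $g\notin H$.
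\item[(b)] $\wh G_\chi$ consists of two $\G$-orbits which are conjugate to each other, and every nonempty open subset of $\partial_\chi$ meets its conjugate.
\end{itemize}
\end{theorem}

\begin{proof}
Here $\wh G$ is finite and discrete, and the sets $\partial_\chi$ are clopen. The equivalence in (a) was shown in the last proof.

Suppose that $\partial_\chi\ne\emptyset$ and both conditions fail, and let $O\subset\wh G_\chi$ be an orbit. If $\wh G_\chi\not\subset O\cup\bar O$, remove $\partial X\times(O\cup\bar O)$ from $Y$. Otherwise $\wh G_\chi$ is the disjoint union of $O$ and $\bar O$, and some nonempty open $U\subset\partial_\chi$ is disjoint from $\bar U$. In that case remove $(U\times O)\cup(\bar U\times\bar O)$. Either way we obtain a proper closed invariant subset of $Y$ projecting onto $\partial X$, so $X$ is not $\G$-rigid.

Conversely, a proper closed invariant $F\subset Y$ misses $U\times O$ for some $\chi$, some nonempty open $U\subset\partial_\chi$, and some orbit $O\subset\wh G_\chi$. It also misses $\bar U\times\bar O$. In case (a) $\pr F$ misses $U$, and in case (b) it misses the nonempty open set $U\cap\bar U$. So $X$ is $\G$-rigid, and Theorem \ref{A}(3) applies.
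\end{proof}

\section{Examples}\label{ex}

\subsection{Complexification}
Let $(G,H)=(\bZ_4,\bZ_2)$, with $H$ acting by the sign character $\chi$ on a real $X$. Then $\wh G_\chi$ consists of two conjugate characters. For $\G=\Aut_H(G)$ we are in case (a) of Theorem \ref{realfin}, which is Ruan's theorem. For trivial $\G$, case (b) tells us when the reasonable condition in Ruan's theorem is superfluous: \emph{$X$ has only one operator space complexification if and only if every nonempty open subset of $\partial X$ meets its conjugate}. This holds for $\bR$ and for the quaternions, where $\partial X$ is a point. It fails for the real space $\bC$, where $\partial X$ consists of two conjugate points.

\subsection{An admissible amenable pair without uniqueness}
Let $G$ be the discrete group of locally constant functions from the Cantor set to the quaternion group $Q_8$, and let $H=\{\pm1\}$. This group is countable and locally finite, hence amenable. Let $\G=\Aut_H(G)$.

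The pair is admissible. Indeed let $g\notin H$. If $g(t)\ne\pm1$ for some $t$, choose a homomorphism $\epsilon:Q_8\to\{\pm1\}$ with $\epsilon(g(t))=-1$. Since $\epsilon(-1)=1$, the map $k\mapsto\epsilon(k(t))k$ is an involution in $\Aut_H(G)$, and it sends $g$ to $-g$. Otherwise $g^{-1}(1)$ and $g^{-1}(-1)$ are complementary nonempty clopen sets. Composition with a homeomorphism exchanging them sends $g$ to $-g$.

Let $\chi$ be the sign character, and let $Z$ be the set of $Q\in\wh G_\chi$ of dimension at most $2$. It is closed \cite[3.6.3]{Dix}, and stable under $\G$ and conjugation. It contains the two-dimensional representation of $Q_8$ composed with evaluation at a point. The tensor product of three of these, taken at distinct points, is an element of $\wh G_\chi$ of dimension $8$. So $\emptyset\ne Z\ne\wh G_\chi$.

If $H$ acts by sign on any nonzero real or complex operator space $X$, then $X$ is faithful and ergodic, but the set $\partial X\times Z$ shows that it is not $\G$-rigid. Hence $X$ has at least continuum many reasonable $G$-ifications which are not standard. Thus `finite' cannot be replaced by `amenable' in the main theorem of \cite{BK}, and the amenability of $\G$ cannot be dropped from \cite[Theorem 3.3]{Ble}.

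\subsection{Heisenberg groups}
Let $G$ be the real Heisenberg group, $H$ its centre, and $\G$ arbitrary. By the Stone--von Neumann theorem $\wh G_\chi$ is a point for $\chi\ne1$. If $T(X)$ is $H$-ergodic then $\partial_RX$ contains a dense open set, so $X$ is $\G$-rigid by Lemma \ref{sections}. With Proposition \ref{ergnec}, we find that a real or complex $X$ has a unique $\G$-reasonable $G$-ification if and only if $T(X)$ is $H$-ergodic.

Now let $G$ be the integer Heisenberg group and $H\cong\bZ$ its centre. The $A_\chi$ are the rotation algebras, which are simple when $\chi$ has infinite order. If $\chi$ has finite order, then $\wh G_\chi$ is a torus containing a representation with finite image. The $\G$-orbit of this representation is finite, as $G$ is finitely generated. So $R$ consists of the characters of infinite order. By Theorem \ref{norming}, \eqref{erg} and Baire's theorem, a complex $X$ has a unique $\G$-reasonable $G$-ification if and only if $T(X)$ has no nonzero vector with finite $H$-orbit. The case of a scalar action is \cite[Example 9.2]{Ble}.

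One cannot replace $T(X)$ by $X$ here. Let $X=\{(f,2f(1)):f\in C(\mathbb T)\}\subset C(\mathbb T)\oplus\bC$, with the generator of $H$ multiplying $f$ by the coordinate function. No nonzero vector of $X$ has a finite orbit. But the element $x$ given by $f=1$ has $\|x\|=2$, while $\|x\|_\chi=1$ for all $\chi\ne1$. So uniqueness fails.

\subsection{A non-amenable group with uniqueness}
Let $\bZ_{(2)}$ be the ring of rationals with odd denominator. Put $I=2M_2(\bZ_{(2)})$ and $L=1+I$. Then $L$ is a multiplicative group, which we give the discrete topology. It contains the level two congruence subgroup of $SL_2(\bZ)$, so it is not amenable. The disjoint union $M=I\cup L$ is a discrete additive group, on which $L$ acts by left multiplication preserving $I$. Let
\[
G=\wh M\rtimes L,\qquad H=I^\perp\cong\bZ_2 .
\]
Then $G$ is second countable, locally compact and non-amenable, and $H$ is central. We have $C^*(G)=c_0(M)\rtimes L$, and the generator of $H$ is the function equal to $1$ on $I$ and to $-1$ on $L$. For the sign character $\chi$, therefore, $A_\chi=c_0(L)\rtimes L$ is the algebra of compact operators on $\ell^2(L)$.

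By Theorem \ref{all} with $\G$ trivial, every real or complex operator space with the sign action has exactly one $G$-ification. So nuclearity cannot be replaced by amenability in that theorem when $H$ is not open.

\end{document}
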